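\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Transcendence of the expected volume of a random simplex]{Transcendence of the Expected Volume of a Random Simplex in a Simplex}
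\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the answer to Klee's problem, that is, the expected volume $M_d$ of the convex hull of $d+1$ independent uniform points in a $d$-dimensional simplex of unit volume, is transcendental for every $d\geq 3$. This was known for $d\leq 6$, where $M_d$ has been computed. The proof determines the rational part of $M_d$ in all dimensions. Up to a rational linear combination of positive powers of $\pi^2$, the number $M_{n-1}$ equals $n!\rho_n/n^n$, where $\rho_0=\rho_1=1$ and
$$
\sum_{n\geq 0}\rho_n w^n=\exp\Big(\sum_{k\geq 1}\frac{\rho_k}{k^2}\,w^k\Big).
$$
As applications, we obtain the transcendence of the Sylvester probability of the simplex for $d\geq 3$, and of the constant in the facet asymptotics of random polytopes in simple polytopes for $d\geq 4$.
\end{abstract}

\maketitle

\section{Main results}

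\subsection{Random simplices in a simplex}
The expected volume of a simplex whose vertices are sampled from a convex body is one of the oldest objects of geometric probability. For the ball, Kingman~\cite{kingman} evaluated it in all dimensions. After division by the volume of the ball, the result is rational in odd dimensions and transcendental in even dimensions. The corresponding problem for the simplex, raised by Klee~\cite{klee}, has proved much harder.

Let us fix the notation. Throughout, $d\in\N$, $n:=d+1$ and $[n]:=\{1,\ldots,n\}$. Let $U_1,\ldots,U_n$ be independent and uniformly distributed in the $d$-dimensional simplex
$$
T:=\{a\in(0,\infty)^n\colon a_1+\ldots+a_n=1\}.
$$
The expected volume of their convex hull, divided by the volume of $T$, is
$$
M_d:=\E|\det(U_1,\ldots,U_n)|.
$$
By affine invariance, any other simplex leads to the same number.

One has $M_1=1/3$ and $M_2=1/12$, and the even moments of the normalized volume are rational in every dimension. Rational values, such as $1/57$, were accordingly suggested for $M_3$; see~\cite[p.~54]{cfg}. It turned out, however, that $M_3=\frac{13}{720}-\frac{\pi^2}{15015}$; see~\cite{br92,mannion}. This leaves the question of the dimensions in which $M_d$ is rational. The example of the ball shows that irrationality in one dimension says nothing about the next. Here we answer this question for all $d$.

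\subsection{Statement of the main results}

\begin{theorem}\label{theo:trans}
The number $M_d$ is transcendental for every $d\geq 3$. In particular, $M_d$ is rational if and only if $d\in\{1,2\}$.
\end{theorem}

We shall not evaluate $M_d$. Instead, we identify the only algebraic value it could take. Define positive rational numbers by $\rho_0=\rho_1=1$ and
\begin{equation}\label{eq:rho}
\rho_n=\frac{n}{n^2-1}\sum_{k=1}^{n-1}\frac{\rho_k\,\rho_{n-k}}{k},\qquad n\geq 2.
\end{equation}

\begin{theorem}\label{theo:rational}
For every $d\in\N$ there is a polynomial $\mathcal P_d$ with rational coefficients such that
\begin{equation}\label{eq:main}
M_d=R_d+\pi^2\,\mathcal P_d(\pi^2),\qquad\text{where}\quad R_d:=\frac{(d+1)!}{(d+1)^{d+1}}\,\rho_{d+1}.
\end{equation}
\end{theorem}

Since $\pi$ is transcendental, a number has at most one representation as a polynomial in $\pi^2$ with rational coefficients. We call $R_d$ the \textit{rational part} of $M_d$. It is a very poor approximation to $M_d$. In Section~\ref{sec:further} we show that
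\begin{equation}\label{eq:gap}
M_d<R_d\quad\text{for all } d\geq 7,\qquad\text{and}\qquad M_d/R_d\leq \eee^{-\frac12 d\log d+O(d)}.
\end{equation}
The first inequality forces $\mathcal P_d\neq 0$, which gives the new cases of Theorem~\ref{theo:trans}.

\subsection{Known results}
The value of $M_3$ was found by Buchta and Reitzner~\cite{br92} and by Mannion~\cite{mannion}, after earlier work of Reed~\cite{reed}. In~\cite{br01}, Buchta and Reitzner treated an arbitrary number of points in a tetrahedron. The closest work to ours is that of Beck~\cite{beck}, who computed $M_4$, $M_5$ and $M_6$ by computer algebra from an integral over hyperplane sections. These values are reproduced in Table~\ref{tab:values}. They contain the cases $3\leq d\leq 6$ of Theorem~\ref{theo:trans}. Their rational parts
$$
\frac13,\quad\frac1{12},\quad\frac{13}{720},\quad\frac{97}{27000},\quad\frac{2207}{3265920},\quad\frac{26609}{217818720}
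$$
agree with~\eqref{eq:main}. In fact, we guessed~\eqref{eq:rho} from this list.

Beck's values suggest that $M_d\in\Q[\pi^2]$ for all $d$. We need this as an auxiliary fact and derive it by contour integration. It does not decide whether $M_d$ is rational, because the polynomial could be constant, as it is for $d\leq 2$. The substance of Theorem~\ref{theo:rational} is the formula for $R_d$. We do not determine the coefficients of $\mathcal P_d$.

\subsection{Properties of the recurrence}
Relation~\eqref{eq:rho} can be written as
\begin{equation}\label{eq:rho2}
n\rho_n=\sum_{k=1}^{n}\frac{\rho_k}{k}\,\rho_{n-k},\qquad n\geq 1,
\end{equation}
which is equivalent to the identity in the abstract. By the exponential formula and Cayley's theorem, it has the following combinatorial form. Put $R_0:=1$, give a tree with $e$ edges the weight $R_e$, and give a forest the product of the weights of its trees. Then the total weight of all forests on $[n]$ is $n^nR_{n-1}$.

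We shall need to know that $\rho_n$ decays at most exponentially.

\begin{proposition}\label{prop:lower}
For all $n\in\N$ we have $\rho_{n+1}\geq\frac{n+1}{3n}\,\rho_n$.
\end{proposition}
\begin{proof}
Put $\alpha_n:=\rho_n/n$. Symmetrizing the sum in~\eqref{eq:rho} gives
$\sum_{k=1}^{n-1}\alpha_k\alpha_{n-k}=\frac{2(n^2-1)}{n}\alpha_n$ for all $n\in\N$.
Assume that $\alpha_{k+1}\geq\alpha_k/3$ for all $k<n$. Then
$$
\frac{2n(n+2)}{n+1}\,\alpha_{n+1}=\sum_{k=1}^n\alpha_k\alpha_{n+1-k}\geq\alpha_n+\frac13\sum_{k=1}^{n-1}\alpha_k\alpha_{n-k}=\frac{(2n-1)(n+2)}{3n}\,\alpha_n.
$$
Since $(n+1)(2n-1)\geq 2n^2$, we obtain $\alpha_{n+1}\geq\alpha_n/3$.
\end{proof}

\section{Applications to random convex hulls}

\subsection{Sylvester problem in the simplex}
Consider $d+2$ independent uniform points in a $d$-dimensional simplex.

\begin{theorem}
The probability that these points are in convex position is transcendental for every $d\geq 3$.
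\end{theorem}
\begin{proof}
Each point lies in the convex hull of the others with probability $M_d$, and these $d+2$ events are disjoint up to null sets. The probability in question is thus $1-(d+2)M_d$, and Theorem~\ref{theo:trans} applies.
\end{proof}

\subsection{The expected number of facets}
Let $P_N$ be the convex hull of $N$ independent uniform points in a simple $d$-dimensional polytope $P$, where $d\geq 2$. Write $f_k$ for the number of $k$-dimensional faces.

\begin{theorem}
The limit of $\E f_{d-1}(P_N)/(\log N)^{d-1}$, as $N\to\infty$, is rational for $d\in\{2,3\}$ and transcendental for every $d\geq 4$.
\end{theorem}
\begin{proof}
Affentranger and Wieacker~\cite{aw} showed that the limit equals $f_0(P)\,\frac{d^d}{d!}\,M_{d-1}$. Apply Theorem~\ref{theo:trans}.
\end{proof}

\section{Proof of Theorem~\ref{theo:rational}}

\subsection{Introduction}
One step of our proof resembles Kabluchko's computation of the expected $f$-vector of the Poisson zero polytope~\cite{kabluchko}. There, certain expected angle sums are found without integration: they satisfy a triangular system of linear equations, so it suffices to exhibit an explicit solution of that system. We use a similar uniqueness argument for the rational parts of a family of integrals.

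In Sections~\ref{subsec:integral} and~\ref{subsec:constant} we express the rational part of $M_d$ as the value of a linear functional $\Lambda$ at a symmetric rational function. In Section~\ref{subsec:system} we show that the values of $\Lambda$ at symmetric functions satisfy a triangular system. Integration by parts takes the place of the Gauss--Bonnet relations used in~\cite{kabluchko}. In Section~\ref{subsec:second} we construct a second solution, using the change of variables from Wilson's proof~\cite{wilson} of Dyson's constant term conjecture. This solution can be evaluated by a formula of Cachazo, He and Yuan~\cite{chy}. The result is a sum over trees, which we compute in Sections~\ref{subsec:terms} and~\ref{subsec:identity}.

It is convenient to work with
$$
V_n:=\frac{n^n}{n!}\,M_{n-1}.
$$
We have to show that $V_n\in\rho_n+\pi^2\Q[\pi^2]$ for all $n\geq 2$.

\subsection{Admissible functions}
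Let $\cU$ be the set of all $v\in(\C\setminus\{0\})^n$ with pairwise distinct coordinates, taken modulo multiplication by a common scalar. We write
$$
v_j=\eee^{s_j},\qquad u_j=\log|v_j|,\qquad \partial_j=\frac{\partial}{\partial s_j},\qquad \osc v=\max_j u_j-\min_j u_j,
$$
and $\dd s=\dd(s_1-s_n)\wedge\ldots\wedge\dd(s_d-s_n)$. For a vector $a$ and $S\subset[n]$, put $a(S):=\sum_{j\in S}a_j$. The basic functions on $\cU$ are
$$
r_{jl}:=\frac{v_j}{v_j-v_l}=1-r_{lj},\qquad y_j:=\prod_{l\neq j}r_{jl},\qquad Y:=y_1\cdots y_n=\prod_{j<l}\frac{-v_jv_l}{(v_j-v_l)^2}.
$$
Expansion into partial fractions gives
\begin{equation}\label{eq:partial}
\frac{t^{n-1}}{\prod_{j}(t-v_j)}=\sum_{j=1}^n\frac{y_j}{t-v_j},\qquad\text{and hence}\qquad y_1+\ldots+y_n=1.
\end{equation}
Let $\cU_R\subset\cU$ be the set on which $|r_{jl}|\leq R$ for all $j\neq l$. If $|v_j|\geq|v_l|$, then $|r_{jl}|\geq 1/2$. Since $r_{jl}r_{lj}=-r_{jl}^2v_l/v_j$, it follows that
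\begin{equation}\label{eq:rr}
\tfrac14\,\eee^{-|u_j-u_l|}\leq|r_{jl}r_{lj}|\leq R^2\eee^{-|u_j-u_l|}\qquad\text{whenever } |r_{jl}|,|r_{lj}|\leq R.
\end{equation}

A rational function over $\Q$ which is regular on $\cU$ has the form $Y^mg$ for every sufficiently large $m\in\N$, where $g$ is a Laurent polynomial over $\Q$, homogeneous of degree $0$. We call such a function \textit{admissible} if it is $O(\eee^{-\osc v})$ on every $\cU_R$. Admissible functions form a $\Q$-vector space $\cA$. A small uniform neighbourhood of $\cU_R$ in the coordinates $s_j$ is contained in $\cU_{2R}$. Hence $\partial_j\cA\subset\cA$ by Cauchy's estimate.

\begin{lemma}\label{lem:exponents}
The function $Y^mg$ is admissible if and only if every monomial $v^\lambda$ of $g$ satisfies
\begin{equation}\label{eq:exponents}
\lambda(S)<m|S|(n-|S|)\qquad\text{for all } \varnothing\neq S\subsetneq[n].
\end{equation}
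\end{lemma}
\begin{proof}
Assume~\eqref{eq:exponents} and, without loss of generality, $u_1\geq\ldots\geq u_n$. By~\eqref{eq:rr} and summation by parts, on $\cU_R$ we have
$$
|Y^mv^\lambda|\leq C\exp\Big(\sum_{k=1}^d(u_k-u_{k+1})\big(\lambda([k])-mk(n-k)\big)\Big)\leq C\eee^{-\osc v}.
$$
Conversely, take a generic $v$, multiply the coordinates with indices in $S$ by $t$, and let $t\to+\infty$. The point stays in some $\cU_R$. The function $|Y|$ has the order $t^{-|S|(n-|S|)}$, and $|g|$ has the order $t^{\max\lambda(S)}$, the maximum being taken over the monomials of $g$. Thus $Y^mg\to 0$ implies~\eqref{eq:exponents}.
\end{proof}

For $F\in\cA$ and $\delta\in\R^n$ with coordinates that are distinct modulo $2\pi$, define
$$
I_\delta(F):=\int_{\R^d}F(\eee^{u_1+\ii\delta_1},\ldots,\eee^{u_n+\ii\delta_n})\,\dd u.
$$
Here one of the $u_j$ is held fixed, and we integrate over the others. The integral converges absolutely and does not depend on the choice of the fixed variable.

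\subsection{An integral representation}\label{subsec:integral}
Consider the $1$-forms and quadratic forms
$$
\omega_{jl}:=\dd\log r_{jl}=r_{lj}\,\dd(s_j-s_l),\qquad Q_j:=\Big(\sum_{l\neq j}\omega_{jl}\Big)^2+\sum_{l\neq j}\omega_{jl}^2.
$$
Determinants of such quadratic forms are taken in the basis $\dd(s_j-s_n)$, $j\leq d$. Replacing $n$ by another index is a unimodular change of basis and has no effect. For $A\subset[n]$ put
$$
h_A:=\sum_{j\in A}v_jy_j,\qquad F_A:=\frac{h_A}{v_1\cdots v_n}\det\Big(\sum_{j\in A}v_jy_jQ_j\Big).
$$
For a homogeneous polynomial of degree $n$ in $\theta_1,\ldots,\theta_n$, the alternating sum of its values on $\{0,1\}^n$ is the coefficient of $\theta_1\cdots\theta_n$. Therefore,
\begin{equation}\label{eq:Phi}
\sum_{A\subset[n]}(-1)^{n-|A|}F_A=Y\Phi,\qquad\text{where}\quad\Phi:=[\theta_1\cdots\theta_n]\,\Big(\sum_{j=1}^n\theta_j\Big)\det\Big(\sum_{j=1}^n\theta_jQ_j\Big).
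\end{equation}
Square brackets denote the extraction of a coefficient. Note that $Y\Phi$ is symmetric in $v_1,\ldots,v_n$.

The first step of the next proof is a variant of Beck's section integral~\cite[Theorem~1]{beck}.

\begin{proposition}\label{prop:integral}
The functions $F_A$ are admissible, and there are vectors $\delta^A$ such that
$$
V_n=\frac1n\sum_{A\subset[n]}(-1)^{n-|A|}I_{\delta^A}(F_A).
$$
\end{proposition}
\begin{proof}
\textit{Step 1: Integration over normal vectors.}
Let $\xi\in\R^n$ have independent coordinates with the standard exponential density $\gamma$, and put $h(v):=\E\max(\langle\xi,v\rangle,0)$. Let $X$ be the matrix whose rows $\xi^1,\ldots,\xi^n$ are independent copies of $\xi$. The vector $\xi$ is the product of a uniform point of $T$ and an independent positive factor with mean $n$. Hence $\E|\det X|=n!\,V_n$.

A bar over a vector will denote its first $d$ coordinates. Let $\bar X$ be the matrix with rows $\bar\xi^1,\ldots,\bar\xi^d$, and let $v=(\bar v,1)$ be orthogonal to $\xi^1,\ldots,\xi^d$. Then $\det X=\langle\xi^n,v\rangle\det\bar X$. The last coordinates of $\xi^1,\ldots,\xi^d$ form the vector $-\bar X\bar v$. Replacing them by $\bar v$ as variables of integration, we get
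$$
\E|\det X|=\int_{\R^d}\E|\langle\xi,v\rangle|\cdot\E\Big[(\det\bar X)^2\prod_{i=1}^d\gamma(-\langle\bar\xi^i,\bar v\rangle)\Big]\dd\bar v.
$$
Expanding both determinants shows that the second expectation is $d!\det H(v)$, where
$$
H_{jl}(v):=\E\big[\xi_j\xi_l\,\gamma(-\langle\bar\xi,\bar v\rangle)\big]=\frac{\partial^2h}{\partial v_j\partial v_l}(v),\qquad j,l\leq d,\quad \bar v\neq 0.
$$
We use the last expression to define $H(v)$ also for $v_n=-1$. Since $h(v)-h(-v)$ is linear, $H(-v)=H(v)$. Together with $\E|\langle\xi,v\rangle|=h(v)+h(-v)$, this yields
\begin{equation}\label{eq:section}
V_n=\frac1n\sum_{v_n=\pm1}\int_{\R^d}h(v)\det H(v)\,\dd\bar v.
\end{equation}

\smallskip\noindent
\textit{Step 2: The integrand on an orthant.}
By~\eqref{eq:partial}, the characteristic function of $\langle\xi,v\rangle$ is $\sum_jy_j/(1-\ii tv_j)$. Its law is thus the signed mixture of the laws of $v_j\xi_1$ with weights $y_j$. Consequently, $h=h_A$ on the orthant where $v_j>0$ for $j\in A$ and $v_j<0$ for $j\notin A$.

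The Hessian form of $v_jy_j$ in the variables $v_1,\ldots,v_n$ is $v_jy_jQ_j$. Indeed, both forms have the radial direction in their kernels. On the hyperplane $\dd v_j=0$ we have $\omega_{jl}=\dd v_l/(v_j-v_l)$, and the claim follows by differentiating $\prod_{l\neq j}(v_j-v_l)^{-1}$ twice. Hence, on the above orthant,
$$
F_A=\frac{v_1\cdots v_d}{v_n}\,h\det H.
$$
The sign of $v_1\cdots v_n$ is $(-1)^{n-|A|}$ there. The part of the integrals in~\eqref{eq:section} that comes from this orthant is therefore $(-1)^{n-|A|}\int_{\R^d}F_A(\eee^{u+\ii\delta})\,\dd u$, where $\delta_j=0$ for $j\in A$ and $\delta_j=\pi$ for $j\notin A$.

\smallskip\noindent
\textit{Step 3: Decay.}
Let $x_l:=\partial h_A/\partial v_l$. On the orthant,
$$
x_l=\E\big[\xi_l\,\mathbf 1_{\{\langle\xi,v\rangle>0\}}\big]=\mathbb P\big[\langle\xi,v\rangle+\xi'v_l>0\big],
$$
where $\xi'$ is a further independent standard exponential variable. This is the probability that one sum of independent exponential variables exceeds another. Compare one summand from each sum. If their means are $|v_j|$ and $|v_k|$, with $j\in A$ and $k\notin A$, then the first is larger with probability $r_{jk}$. By lack of memory, the excess of the larger summand has the original distribution of that summand. By induction on the number of summands, $x_l$ is a polynomial in the $r_{jk}$ with $j\in A$, $k\notin A$. This is an identity of rational functions.

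Now let $v$ be complex, and assume only that these particular $r_{jk}$ are bounded. Relabel the indices so that $|v_n|$ is maximal. We have
$$
F_A\,\dd s=\frac{h_A}{v_n}\,\dd x_1\wedge\ldots\wedge\dd x_d,\qquad \dd r_{jk}=r_{jk}r_{kj}\,\dd(s_j-s_k),
$$
and $h_A/v_n=\sum_lx_lv_l/v_n$ is bounded. A wedge product of $d$ forms $\dd(s_j-s_k)$ vanishes unless the pairs $\{j,k\}$ form a spanning tree of $[n]$. For a spanning tree, $\sum|u_j-u_k|\geq\osc v$. By~\eqref{eq:rr} we obtain $F_A=O(\eee^{-\osc v})$.

In particular, $F_A$ is admissible. Moreover, $F_A(\eee^{u+\ii\delta})$ is holomorphic in $u+\ii\delta$ and decays exponentially, uniformly for $\delta$ near the vector from Step~2. By Cauchy's theorem we can replace that vector by a nearby vector $\delta^A$ with coordinates distinct modulo $2\pi$.
\end{proof}

\subsection{The rational part of an integral}\label{subsec:constant}
The contours in Proposition~\ref{prop:integral} depend on $A$, so we cannot simply add up the integrands. The next lemma shows that rational parts do not depend on the contour. It uses the classical device of inserting Bernoulli polynomials into a residue; see~\cite{szenes} for a multidimensional version.

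\begin{lemma}\label{lem:Lambda}
There is a $\Q$-linear map $\Lambda\colon\cA\to\Q$ such that
$$
I_\delta(F)\in\Lambda(F)+2\pi\ii\,\Q[2\pi\ii]\qquad\text{for all } F\in\cA\text{ and all }\delta.
$$
It satisfies $\Lambda(\partial_jG)=0$ for all $G\in\cA$ and $j\in[n]$.
\end{lemma}
\begin{proof}
Let $\hbar$ be an indeterminate, which is given the value $2\pi\ii$ in all integrals. We keep $s_1$ fixed and integrate over $s_n,\ldots,s_2$ in turn. Consider, more generally, an integrand $FP$ with $F\in\cA$ and $P\in\Q[\hbar,s_2-s_1,\ldots,s_n-s_1]$. Define a polynomial $\tilde P$ in the same ring by the substitution
$$
(s_n-s_1)^k\mapsto\frac{\hbar^{k+1}}{k+1}\,B_{k+1}\Big(\frac{s_n-s_1}{\hbar}\Big),\qquad k\geq 0,
$$
where $B_{k+1}$ is the Bernoulli polynomial. Then $\tilde P(s_n+\hbar)-\tilde P(s_n)=\hbar P(s_n)$.

As a function of $s_n$, the function $F$ has period $2\pi\ii$. Its poles in the strip $\delta_n<\operatorname{Im}s_n<\delta_n+2\pi$ are among the points $s_l+2\pi\ii m_l$, $l<n$, with integers $m_l$ determined by $\delta$. The residue theorem for $F\tilde P$ in this strip gives
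\begin{equation}\label{eq:onestep}
\int_{\R+\ii\delta_n}FP\,\dd s_n=-\sum_{l<n}\sum_{k\geq0}F_{l,k}\cdot\frac{\partial_n^k\tilde P}{k!}\Big|_{s_n=s_l+m_l\hbar},
\end{equation}
where $F_{l,k}$ is the coefficient of $(s_n-s_l)^{-k-1}$ in the Laurent expansion of $F$ at $s_n=s_l$.

The $F_{l,k}$ are rational functions of $v_1,\ldots,v_{n-1}$ over $\Q$. Cauchy's formula on a circle $|s_n-s_l|=\varepsilon(R)$ shows that they are admissible in these $n-1$ variables. If $n=2$, they are rational constants. The right-hand side of~\eqref{eq:onestep} is thus a finite sum of integrands of the same kind with one variable less. The $F_{l,k}$ do not depend on $\delta$. Modulo $\hbar$, the new polynomial factors depend only on $P$ modulo $\hbar$, and not on $\delta$.

Starting from $P=1$, after $d$ steps we obtain $I_\delta(F)$ as the value at $2\pi\ii$ of a polynomial in $\Q[\hbar]$ whose constant term does not depend on $\delta$. Call this term $\Lambda(F)$. Since $2\pi\ii$ is transcendental, $\Lambda(F)$ is determined by $I_\delta(F)$. The remaining claims follow from the linearity of $I_\delta$ and from $I_\delta(\partial_jG)=0$.
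\end{proof}

Combining Proposition~\ref{prop:integral}, Lemma~\ref{lem:Lambda} and~\eqref{eq:Phi}, and taking real parts, we arrive at
\begin{equation}\label{eq:reduction}
V_n\in\frac1n\,\Lambda(Y\Phi)+\pi^2\Q[\pi^2].
\end{equation}
It remains to prove that $\Lambda(Y\Phi)=n\rho_n$.

\subsection{A triangular system and uniqueness of its solution}\label{subsec:system}

\begin{proposition}\label{prop:unique}
Let $L_1,L_2\colon\cA\to\C$ be $\Q$-linear maps that vanish on $\partial_j\cA$ for all $j\in[n]$. If $L_1(F_0)=L_2(F_0)\neq0$ for one symmetric $F_0\in\cA$, then $L_1(F)=L_2(F)$ for all symmetric $F\in\cA$.
\end{proposition}
\begin{proof}
Choose $m\in\N$ so that $F/Y^m$ and $F_0/Y^m$ are Laurent polynomials. For integers $\lambda_1\geq\ldots\geq\lambda_n$ with sum $0$, let $g_\lambda$ be the sum of the distinct monomials obtained from $v^\lambda$ by permuting the variables. By Lemma~\ref{lem:exponents}, $F$ and $F_0$ are rational linear combinations of the functions $Y^mg_\lambda$ with $\lambda$ satisfying~\eqref{eq:exponents}. For such $\lambda$, the functions $Y^m\partial_jg_\lambda$ are admissible by the same lemma, and
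$$
\sum_{j=1}^n\partial_j(Y^m\partial_jg_\lambda)=Y^m\,\mathcal Hg_\lambda,\qquad\mathcal H:=\sum_{j=1}^n\partial_j^2-m\sum_{j<l}\frac{v_j+v_l}{v_j-v_l}(\partial_j-\partial_l).
$$
This is the operator of Sutherland~\cite{sutherland}, with a negative coupling constant. Its well-known triangularity follows from the identity
$$
\frac{v_j+v_l}{v_j-v_l}(\partial_j-\partial_l)(v_j^av_l^b+v_j^bv_l^a)=(a-b)\Big(v_j^av_l^b+v_j^bv_l^a+2\sum_{b<c<a}v_j^cv_l^{a+b-c}\Big),\qquad a>b.
$$
Namely, $\mathcal Hg_\lambda=\varepsilon_\lambda g_\lambda+\sum_\mu c_{\lambda\mu}g_\mu$ with integers $c_{\lambda\mu}$, where every $\mu$ in the sum satisfies~\eqref{eq:exponents} and has smaller Euclidean norm than $\lambda$. The diagonal coefficient is
$$
\varepsilon_\lambda=\sum_j\lambda_j^2-m\sum_{j<l}(\lambda_j-\lambda_l)=\sum_{k=1}^d(\lambda_k-\lambda_{k+1})\big(\lambda([k])-mk(n-k)\big).
$$
By~\eqref{eq:exponents}, it is strictly negative for $\lambda\neq0$. Both $L=L_1$ and $L=L_2$ therefore solve the triangular system
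$$
\varepsilon_\lambda\,L(Y^mg_\lambda)+\sum_\mu c_{\lambda\mu}\,L(Y^mg_\mu)=0,\qquad\lambda\neq0,
$$
whose solutions are determined by the single value $L(Y^m)$. Hence there are $c,c_0\in\Q$ such that $L(F)=cL(Y^m)$ and $L(F_0)=c_0L(Y^m)$ for both maps. The assumption gives $c_0\neq0$ and $L_1(Y^m)=L_2(Y^m)$, and the claim follows.
\end{proof}

\subsection{A second solution}\label{subsec:second}
By~\eqref{eq:partial}, the map $y=(y_1,\ldots,y_n)$ sends $\cU$ to the complex affine hyperplane containing $T$. Put $\Sigma:=y^{-1}(T)$ and $\ell_j:=\log(y_j/y_n)$ for $j\leq d$. Part~(a) of the next lemma goes back to Wilson~\cite{wilson}.

\begin{lemma}\label{lem:wilson}
\begin{itemize}
\item[(a)] We have $\dd\ell_1\wedge\ldots\wedge\dd\ell_d=d!\,\dd s$ on $\cU$. In particular, $y$ is locally biholomorphic.
\item[(b)] There is $R$ such that $\Sigma\subset\cU_R$.
\item[(c)] The map $y\colon\Sigma\to T$ is a covering with finitely many sheets.
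\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $z_j:=1/v_j$. The matrix $J=(\partial_l\log y_j)_{j,l\leq n}$ acts on $\C^n$ by
$$
(Jb)_j=\sum_{l\neq j}\frac{z_j}{z_j-z_l}\,(b_j-b_l).
$$
It annihilates constant vectors. For $b_j=z_j^k$ with $1\leq k\leq d$, we get
$$
(Jb)_j=(n-k)z_j^k+\sum_{i=1}^{k-1}(z_1^i+\ldots+z_n^i)\,z_j^{k-i}.
$$
These $d$ vectors $b$ form a basis of $\C^n$ modulo constants. In this basis $J$ is triangular, with determinant $\prod_{k=1}^d(n-k)=d!$.

(b) Otherwise, after relabelling, there is a sequence in $\Sigma$ with $v_1=1$ and $v_2\to1$ along which each $v_j$ converges in $\C\cup\{\infty\}$. Let $C$ be the set of indices with $v_j\to1$, and let $c$ be the product of those $-v_j$ that tend to $\infty$. On a small circle around $1$, the functions $c\,t^{n-1}/\prod_j(t-v_j)$ converge uniformly to a rational function with a pole of order $|C|\geq2$ at $1$. By~\eqref{eq:partial}, the coefficient of $(t-1)^{-k-1}$ in its Laurent expansion is the limit of
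$$
c\sum_{j\in C}y_j(v_j-1)^k,\qquad k\geq 0.
$$
The case $k=0$ shows that $|c|\sum_{j\in C}y_j$ is bounded. Since the $y_j$ are positive, the limit is $0$ for every $k\geq1$. This contradicts the order of the pole.

(c) By (b) and~\eqref{eq:rr}, on $\Sigma$ the ratio of $Y$ and $\exp(-\sum_{j<l}|u_j-u_l|)$ is bounded above and below by positive constants. The preimage of a compact subset of $T$ is thus a closed subset of $\cU_R$ on which $\osc v$ is bounded, and so it is compact. Hence $y\colon\Sigma\to T$ is a proper local diffeomorphism.
\end{proof}

With $\dd a=\dd a_1\cdots\dd a_d$, define
\begin{equation}\label{eq:T}
\cT(F):=\frac1{d!^2}\int_T\ \sum_{v\in\cU\colon y(v)=a}F(v)\ \frac{\dd a}{a_1\cdots a_n},\qquad F\in\cA.
\end{equation}

\begin{lemma}\label{lem:T}
The integral~\eqref{eq:T} converges absolutely, and $\cT(\partial_jG)=0$ for all $G\in\cA$ and $j\in[n]$.
\end{lemma}
\begin{proof}
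Put $\kappa:=1/\binom n2$. By the estimate of $Y$ in the preceding proof, every admissible function is $O(Y^\kappa)$ on $\Sigma$. As $(a_1\cdots a_n)^{\kappa-1}$ is integrable over $T$, the first claim follows.

The coordinates $\log(a_j/a_n)$ identify $T$ with $\R^d$ and turn $\dd a/(a_1\cdots a_n)$ into Lebesgue measure. If $\Sigma$ is oriented by $\ell=(\ell_1,\ldots,\ell_d)$, Lemma~\ref{lem:wilson}(a) gives $\cT(F)=\frac1{d!}\int_\Sigma F\,\dd s$.

Since $\sum_j\partial_jG=0$, we may assume that $j\leq d$, and we normalize $s_n=0$. Then $\partial_jG\,\dd s$ is, up to sign, the differential of $G\bigwedge_{l\leq d,\,l\neq j}\dd s_l$. On $\Sigma$ the Jacobian matrix of $s\mapsto\ell$ has bounded entries and constant determinant. So the $\dd s_l$ are linear combinations of the $\dd\ell_k$ with bounded coefficients. Apply Stokes' theorem to the compact part of $\Sigma$ where $\|\ell\|\leq t$. The boundary term is $O(t^{d-1}\max_{\|\ell\|=t}Y^\kappa)$. It tends to $0$ as $t\to\infty$, because $Y\leq\exp(-\max_k|\ell_k|)$ on $\Sigma$.
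\end{proof}

\subsection{Reduction to a sum over trees}\label{subsec:trees}
The space $\cU$ is the moduli space of $n+2$ distinct points $0,\infty,v_1,\ldots,v_n$ on the projective line. We recall some standard facts about its compactification $\overline\cU=\overline{\mathcal M}_{0,n+2}$; see~\cite{keel}. It is smooth and projective, and its boundary is a simple normal crossing divisor with the following components:
\begin{itemize}
\item $\mathsf C_S$, for $S\subset[n]$ with $|S|\geq2$, where the points $v_j$, $j\in S$, collide;
\item $\mathsf E_S$, for $\varnothing\neq S\subsetneq[n]$, where $v_j/v_l\to0$ for $j\in S$, $l\notin S$.
\end{itemize}
The cross-ratio $r_{jl}$ has order $-1$ along $\mathsf C_S$ if $j,l\in S$. It has order $1$ along $\mathsf E_S$ if $j\in S$, $l\notin S$. All its other orders are $0$.

The \textit{corners}, that is, the points where $d$ components meet, correspond to the trivalent trees $\tau$ with leaves $0,\infty,1,\ldots,n$. On the path from $0$ to $\infty$ in such a tree we meet rooted binary branches with leaf sets $B_1,\ldots,B_q$, in this order. Thus $\tau$ is an ordered partition of $[n]$ together with a rooted binary tree on each block. Put
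$$
S_i:=B_1\cup\ldots\cup B_i,\qquad K_i:=|S_i|,\qquad K_0:=0.
$$
A \textit{node} of $\tau$ is the set $S$ of leaves descending from an inner vertex of one of the binary trees. It splits into two \textit{children} $S'$ and $S''$, which are nodes or singletons. We always write $k,k',k''$ for the sizes of $S,S',S''$. The components through the corner $\tau$ are $\mathsf E_{S_1},\ldots,\mathsf E_{S_{q-1}}$ and the $\mathsf C_S$ with $S$ a node.

For $a\in\C^n$ let $W:=\sum_ja_j\log y_j$. The residue of $\dd W$ is $(1-|S|)a(S)$ along $\mathsf C_S$, and $(n-|S|)a(S)$ along $\mathsf E_S$. None of these vanishes identically in $a$. The product of the residues at the corner $\tau$ is
$$
N_\tau(a):=\prod_{i=1}^{q-1}(n-K_i)\,a(S_i)\prod_{S\text{ node}}(1-k)\,a(S).
$$

The following formula originates in the work of Cachazo, He and Yuan~\cite{chy} and Mizera~\cite{mizera}. It is proved by Matsubara-Heo~\cite[Sections~2.1 and~2.2]{matsubara} for any affine complement of a simple normal crossing divisor in a smooth projective variety, provided that no residue of $\dd W$ vanishes identically. The two sides are his stationary phase formula and his residue formula for the same intersection number.

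\begin{proposition}[\cite{chy,mizera,matsubara}]\label{prop:chy}
Let $\omega=f\,\dd s$ and $\omega'=f'\,\dd s$ be $d$-forms on $\overline\cU$ with logarithmic poles along the boundary. For generic $a\in\C^n$, the critical points of $W$ in $\cU$ are non-degenerate, and
$$
\sum_{v\in\cU\colon\dd W(v)=0}\frac{f(v)f'(v)}{\det(\partial_j\partial_lW(v))_{j,l\leq d}}=(-1)^d\sum_\tau\frac{\Res_\tau\omega\cdot\Res_\tau\omega'}{N_\tau(a)}.
$$
Here $\Res_\tau$ is the iterated residue at the corner $\tau$, taken in the same order for both forms.
\end{proposition}

Both sides are homogeneous of degree $-d$ in $a$, so the formula holds for almost all $a\in T$. Fix such an $a$. In the local coordinates $\ell$ we have $W=\sum_{j\leq d}a_j\ell_j-\log(1+\sum_{j\leq d}\eee^{\ell_j})$. The critical points of $W$ are therefore exactly the solutions of $y(v)=a$. At these points the Hessian determinant with respect to $\ell$ is $(-1)^da_1\cdots a_n$. By Lemma~\ref{lem:wilson}(a), passing to the coordinates $s$ multiplies it by $d!^2$. Hence
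\begin{equation}\label{eq:trace}
\frac1{d!^2\,a_1\cdots a_n}\sum_{v\colon y(v)=a}f(v)f'(v)=\sum_\tau\frac{\Res_\tau\omega\cdot\Res_\tau\omega'}{N_\tau(a)}.
\end{equation}
We shall apply this to wedge products of $d$ forms $\dd\log\varphi$, where each $\varphi$ is a monomial in the $r_{jl}$. The residue of such a product at $\tau$ is the determinant of the orders of the functions $\varphi$ along the $d$ components through $\tau$.

\begin{proposition}\label{prop:equal}
We have $\Lambda(F)=\cT(F)$ for every symmetric $F\in\cA$.
\end{proposition}
\begin{proof}
Let $F_0:=\sum_j\prod_{l\neq j}r_{jl}r_{lj}$. Each summand is admissible by~\eqref{eq:rr}. In view of Proposition~\ref{prop:unique} and Lemmas~\ref{lem:Lambda} and~\ref{lem:T}, it suffices to check that both maps take the value $1$ at each summand. By symmetry, consider $j=n$.

We have $r_{nl}r_{ln}=\partial_lr_{ln}$, and $r_{ln}$ passes from $0$ to $1$ as $u_l$ runs through $\R$. So $I_\delta$, and with it $\Lambda$, takes the value $1$.

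For $\cT$ we use~\eqref{eq:trace} with $\omega=\bigwedge_{l\leq d}\omega_{ln}$ and $\omega'=\bigwedge_{l\leq d}(-\omega_{nl})$, for which $f=\prod_lr_{nl}$ and $f'=\prod_lr_{ln}$. Along $\mathsf E_S$, the form $\omega$ has no pole if $n\in S$, and $\omega'$ has no pole if $n\notin S$. Along $\mathsf C_S$, neither has a pole if $n\notin S$. The only corners that contribute are thus those with $q=1$ whose nodes form a chain $\{n\}\subset A_2\subset\ldots\subset A_n=[n]$ with $|A_k|=k$. There are $d!$ such chains. For each of them,
$$
\Res_\tau\omega\cdot\Res_\tau\omega'=(-1)^d,\qquad N_\tau(a)=(-1)^d\,d!\prod_{k=2}^na(A_k).
$$
Put $A_1:=\{n\}$. The ratios $a(A_{k-1})/a(A_k)$ identify $T$ with $(0,1)^d$ and turn $\dd a/\prod_{k=2}^na(A_k)$ into Lebesgue measure. Each chain therefore contributes $1/d!$, and $\cT$ takes the value $1$.
\end{proof}

We now turn to $Y\Phi$. Each $Q_j$ is a sum of squares of forms $\dd\log\varphi$. By the Cauchy--Binet formula, $\Phi$ is a sum of terms $f^2$, where $f\,\dd s$ is a wedge product of $d$ such forms. We apply~\eqref{eq:trace} to each term and then use the Cauchy--Binet formula in the opposite direction. Together with Proposition~\ref{prop:equal}, this gives
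\begin{equation}\label{eq:treesum}
\Lambda(Y\Phi)=\sum_\tau\Phi_\tau\int_T\frac{a_1\cdots a_n}{N_\tau(a)}\,\dd a.
\end{equation}
Here $\Phi_\tau$ is the number obtained from the definition of $\Phi$ in~\eqref{eq:Phi} as follows. Introduce a variable $t_{\mathsf D}$ for each component $\mathsf D$ through $\tau$, replace $\omega_{jl}$ by the linear form $\sum_{\mathsf D}\ord_{\mathsf D}(r_{jl})\,t_{\mathsf D}$, and take the determinant with respect to the $t_{\mathsf D}$.

\subsection{The contribution of a tree}\label{subsec:terms}

\begin{lemma}\label{lem:Phi_tau}
For every corner $\tau$,
$$
\Phi_\tau=\prod_{i=1}^{q-1}\frac{(n-K_i)(n-K_{i-1})}{|B_i|}\prod_{S\textup{ node}}\frac{k(k'^2+k''^2)}{k'k''}.
$$
\end{lemma}
\begin{proof}
In this proof $\omega_{jl}$ and $Q_j$ denote the forms in the variables $t_{\mathsf D}$. Let $e_i$ be the variable of $\mathsf E_{S_i}$. For a node $S$, let $-c_S$ be the sum of the variables of $\mathsf C_{\tilde S}$ over all nodes $\tilde S\supseteq S$. This change of variables is unimodular. If $j,l$ lie in the same block, then $\omega_{jl}=c_S$, where $S$ is the smallest node containing both. If $j\in B_i$ and $l\in B_{i'}$, then $\omega_{jl}=e_i+\ldots+e_{i'-1}$ for $i<i'$, and $\omega_{jl}=0$ for $i>i'$.

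Let $S$ be a node or a singleton. For $l\notin S$, the form $\omega_{jl}$ is the same for all $j\in S$. So we can define
$$
L_S:=\sum_{l\notin S}\omega_{jl},\qquad Q_S:=\frac{L_S^2}{|S|}+\sum_{l\notin S}\omega_{jl}^2,\qquad j\in S,
$$
and we have $Q_{\{j\}}=Q_j$. For a node $S$ with children $S',S''$, we have $L_{S'}=L_S+k''c_S$, and hence
$$
Q_{S'}-Q_S=\frac{(L_S+k''c_S)^2}{k'}+k''c_S^2-\frac{L_S^2}{k}=\frac{kk''}{k'}\Big(c_S+\frac{L_S}k\Big)^2.
$$
Summing these differences along the path from each leaf to its block, we obtain
$$
\sum_j\theta_jQ_j=\sum_{S\text{ node}}\psi_S\Big(c_S+\frac{L_S}k\Big)^2+\sum_{i=1}^q\theta(B_i)Q_{B_i},\qquad\psi_S:=\frac{kk''}{k'}\,\theta(S')+\frac{kk'}{k''}\,\theta(S'').
$$
The form $L_S$ involves only the $e_i$ and the $c_{\tilde S}$ with $\tilde S\supsetneq S$. Thus the substitution $c_S\mapsto c_S+L_S/k$ has determinant $1$. The form $Q_{B_i}$ involves only $e_i,\ldots,e_{q-1}$, and $Q_{B_q}=0$. It follows that
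\begin{equation}\label{eq:factor}
\Phi_\tau=[\theta_1\cdots\theta_n]\ \Big(\prod_{S\text{ node}}\psi_S\Big)\cdot\Big(\sum_{i=1}^q\theta(B_i)\Big)\det\Big(\sum_{i=1}^{q-1}\theta(B_i)Q_{B_i}\Big),
\end{equation}
where the last determinant is taken with respect to $e_1,\ldots,e_{q-1}$.

The product of the $\psi_S$ is homogeneous of degree $|B_i|-1$ in the variables of the block $B_i$. From the remaining factor in~\eqref{eq:factor}, viewed as a polynomial in the $\theta(B_i)$, we therefore need only the monomial $\theta(B_1)\cdots\theta(B_q)$. Its coefficient is that of $\theta(B_1)\cdots\theta(B_{q-1})$ in the determinant. The first row and the first column of the matrix are proportional to $\theta(B_1)$. So the part of the determinant linear in $\theta(B_1)$ is the first diagonal entry times the complementary minor at $\theta(B_1)=0$. By induction, the required coefficient is the product over $i<q$ of
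$$
[e_i^2]\,Q_{B_i}=\frac{(n-K_i)^2}{|B_i|}+(n-K_i)=\frac{(n-K_i)(n-K_{i-1})}{|B_i|}.
$$

It remains to multiply by $\prod_i\mu(B_i)$, where $\mu(S)$ is the coefficient of $\prod_{j\in S}\theta_j$ in $\theta(S)\prod_{\tilde S\subseteq S}\psi_{\tilde S}$, the product being over nodes. For singletons, $\mu=1$. For a node, counting degrees in the variables of $S'$ and $S''$ shows that only the term $\theta(S')\theta(S'')$ of $\theta(S)\psi_S$ contributes. Thus $\mu(S)=k(k''/k'+k'/k'')\,\mu(S')\mu(S'')$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
For every corner $\tau$,
$$
\int_T\frac{a_1\cdots a_n}{N_\tau(a)}\,\dd a=\frac1{n!}\prod_{i=1}^{q-1}\frac1{K_i(n-K_i)}\prod_{S\textup{ node}}\frac{-1}{k^2-1}.
$$
\end{lemma}
\begin{proof}
We leave aside the constant factors $n-K_i$ and $1-k$ of $N_\tau$. What remains of the integrand is the density of a positive measure on $(0,\infty)^n$. We need the density at $1$ of its image under $a\mapsto a([n])$. Put $p_k(t):=t^k/k!$ for $t>0$, so that
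$$
p_k*p_l=p_{k+l+1},\qquad p_k(t)/t=p_{k-1}(t)/k.
$$
We add up the coordinates along the tree. A leaf carries the density $p_1$. At a node we convolve $p_{k'}$ with $p_{k''}$ and divide by $t$, which gives $p_k/(k+1)$. The block $B_i$ thus carries $p_{|B_i|}$, multiplied by $1/(k+1)$ for each of its nodes. To pass from $S_i$ to $S_{i+1}$, we divide $p_{K_i}$ by $t$ and convolve with $p_{|B_{i+1}|}$, which gives $p_{K_{i+1}}/K_i$. Finally, $p_n(1)=1/n!$.
\end{proof}

\subsection{The combinatorial identity}\label{subsec:identity}
Give each node the weight
$$
-\frac{k(k'^2+k''^2)}{(k^2-1)k'k''},
$$
and give a rooted binary tree the product of the weights of its nodes. Denote the total weight of all such trees on a given set of $k$ leaves by $k\cdot k!\,b_k$. Then $b_1=1$. Splitting a tree at its root into an unordered pair of subtrees yields
\begin{equation}\label{eq:b}
(k^2-1)\,b_k=-\sum_{j=1}^{k-1}j^2\,b_jb_{k-j},\qquad k\geq2.
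\end{equation}
Insert Lemmas~\ref{lem:Phi_tau} and~\ref{lem:dirichlet} into~\eqref{eq:treesum}. There are $n!/(k_1!\cdots k_q!)$ ordered partitions with block sizes $k_1,\ldots,k_q$. Using $k_q/n=(n-K_{q-1})/K_q$, we obtain
\begin{equation}\label{eq:sigma}
\frac1n\,\Lambda(Y\Phi)=\sigma_n:=\sum_{q\geq1}\ \sum_{\substack{k_1,\ldots,k_q\geq1\\k_1+\ldots+k_q=n}}\ \prod_{i=1}^q b_{k_i}\,\frac{n-K_{i-1}}{K_i},
\end{equation}
where $K_i=k_1+\ldots+k_i$. The same sum defines $\sigma_1=1$, and we put $\sigma_0:=1$. In view of~\eqref{eq:reduction}, the next lemma completes the proof of Theorem~\ref{theo:rational}.

\begin{lemma}
We have $\sigma_n=\rho_n$ for all $n\geq0$.
\end{lemma}
\begin{proof}
We work with formal power series. Let $b(x):=\sum_{k\geq1}b_kx^k$ and $\vartheta:=x\frac{\dd}{\dd x}$. Relation~\eqref{eq:b} says that $\vartheta^2b-b=-b\,\vartheta^2b$, that is,
\begin{equation}\label{eq:ode}
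\vartheta^2b=\frac b{1+b}.
\end{equation}
Fix $n$. Let $g_K$ be the sum in~\eqref{eq:sigma} with the condition $k_1+\ldots+k_q=n$ replaced by $k_1+\ldots+k_q=K$, and let $g_0:=1$. Separating the last part, we get
$$
Kg_K=\sum_{k=1}^Kb_k\,(n-K+k)\,g_{K-k}.
$$
For $g(x):=\sum_{K\geq0}g_Kx^K$ this means that $\vartheta g=b\,(ng-\vartheta g)$. By~\eqref{eq:ode} we have $\vartheta g/g=n\vartheta^2b$, so $g=\eee^{n\vartheta b}$. Hence
$$
\sigma_n=[x^n]\,\eee^{n\vartheta b(x)},\qquad n\geq 0.
$$
Introduce the new variable $w:=x\eee^{-\vartheta b(x)}$. The Lagrange inversion formula and~\eqref{eq:ode} give
$$
\sigma(w):=\sum_{n\geq0}\sigma_nw^n=\frac1{1-\vartheta^2b}=1+b.
$$
Also, $w\frac{\dd}{\dd w}=(1+b)\vartheta$. Applying this operator to $\vartheta b$ gives $b=\sigma-1$, and so $\vartheta b=\sum_{k\geq1}\sigma_kw^k/k$. Applying it to $\sigma$ gives
$$
w\sigma'(w)=(1+b)\,\vartheta b=\sigma(w)\sum_{k\geq1}\frac{\sigma_k}k\,w^k.
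$$
Thus the $\sigma_n$ satisfy~\eqref{eq:rho2}. Since $\sigma_0=\sigma_1=1$, they coincide with the $\rho_n$.
\end{proof}

\begin{remark}
As a check, \eqref{eq:b} gives $b_2=-\frac13$, $b_3=\frac5{24}$ and $b_4=-\frac{91}{540}$. Then~\eqref{eq:sigma} gives
$\sigma_4=b_4+\frac{10}3b_3+b_2^2+\frac{13}3b_2+1=\frac{26}{135}$.
Multiplying by $4!/4^4$, we recover the term $\frac{13}{720}$ of $M_3$.
\end{remark}

\section{Further proofs}\label{sec:further}

\subsection{Upper bounds for the expected volume}
Let $\kappa_n$ be the volume of the unit ball in $\R^n$. The following bounds are obtained by standard arguments.

\begin{lemma}\label{lem:upper}
For all $n\geq2$,
$$
V_n\leq\beta_n:=\sqrt{\frac{n+1}{n!}}\,\Big(\frac n{n+1}\Big)^{n/2}\qquad\text{and}\qquad V_n\leq\frac{\kappa_n}{(n+1)^{(n-1)/2}}\Big(\frac{\kappa_{n-1}}{\kappa_n}\Big)^n.
$$
\end{lemma}
\begin{proof}
The matrix $\Gamma:=\E\,U_1U_1^\top$ has diagonal entries $\frac2{n(n+1)}$ and off-diagonal entries $\frac1{n(n+1)}$. Hence $\det\Gamma=n^{-n}(n+1)^{1-n}$. The first bound follows from
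$$
M_{n-1}^2\leq\E\det(U_1,\ldots,U_n)^2=n!\det\Gamma.
$$

For the second bound put $Z_i:=\Gamma^{-1/2}U_i$, so that $\E\|Z_1\|\leq\sqrt n$. By Vitale's formula~\cite{vitale}, the convex body with support function $v\mapsto\E\max(\langle Z_1,v\rangle,0)$ has volume
$$
\frac{\E|\det(Z_1,\ldots,Z_n)|}{n!}=\frac{V_n}{n^n\sqrt{\det\Gamma}}.
$$
The average of this support function over the unit sphere is $\E\|Z_1\|\,\kappa_{n-1}/(n\kappa_n)\leq\kappa_{n-1}/(\sqrt n\,\kappa_n)$. Urysohn's inequality~\cite{schneider} states that the volume is at most $\kappa_n$ times the $n$-th power of this average. This is the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:trans}}
We first prove~\eqref{eq:gap}. Note that $M_d/R_d=V_n/\rho_n$. For $n=8$, the second bound of Lemma~\ref{lem:upper} and the recurrence~\eqref{eq:rho} give
$$
V_8\leq\frac{\pi^4}{24\cdot3^7}\Big(\frac{128}{35\pi}\Big)^8<0.0063,\qquad\rho_8=\frac{95609}{10716300}>0.0089.
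$$
For $n=9$, Proposition~\ref{prop:lower} gives $\rho_9\geq\frac38\rho_8>0.0033$, whereas $\beta_9=0.003267\ldots$. For all $n\geq9$,
$$
\frac{\beta_{n+1}}{\beta_n}\leq\frac{\sqrt{n+2}}{n+1}<\frac13<\frac{\rho_{n+1}}{\rho_n},
$$
because $(n/(n+1))^n$ is decreasing. By induction, $V_n\leq\beta_n<\rho_n$ for all $n\geq9$. This proves the first part of~\eqref{eq:gap}. The second part follows from $V_n\leq\sqrt{(n+1)/n!}$ and $\rho_n\geq n\,3^{1-n}$.

Thus the polynomial $\mathcal P_d$ in Theorem~\ref{theo:rational} is non-zero for $d\geq7$. For $3\leq d\leq6$ it is non-zero by the results of~\cite{br92,mannion,beck} listed in Table~\ref{tab:values}. For every $d\geq3$, the number $M_d$ is therefore the value at $\pi$ of a non-constant polynomial with rational coefficients. If $M_d$ were algebraic, then so would be $\pi$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{aw} F.~Affentranger and J.~A.~Wieacker. On the convex hull of uniform random points in a simple $d$-polytope. \emph{Discrete Comput. Geom.}, 6:291--305, 1991.

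\bibitem{beck} D.~Beck. On random simplex picking beyond the Blashke problem. Preprint, arXiv:2412.07952, 2024.

\bibitem{br92} C.~Buchta and M.~Reitzner. What is the expected volume of a tetrahedron whose vertices are chosen at random from a given tetrahedron? \emph{Anz. \"Osterreich. Akad. Wiss. Math.-Natur. Kl.}, 129:63--68, 1992.

\bibitem{br01} C.~Buchta and M.~Reitzner. The convex hull of random points in a tetrahedron: solution of Blaschke's problem and more general results. \emph{J. Reine Angew. Math.}, 536:1--29, 2001.

\bibitem{chy} F.~Cachazo, S.~He, and E.~Y.~Yuan. Scattering of massless particles: scalars, gluons and gravitons. \emph{J. High Energy Phys.}, 2014(7):033, 2014.

\bibitem{cfg} H.~T.~Croft, K.~J.~Falconer, and R.~K.~Guy. \emph{Unsolved Problems in Geometry}. Springer, 1991.

\bibitem{kabluchko} Z.~Kabluchko. Expected $f$-vector of the Poisson zero polytope and random convex hulls in the half-sphere. \emph{Mathematika}, 66:1028--1053, 2020. arXiv:1901.10528.

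\bibitem{keel} S.~Keel. Intersection theory of moduli space of stable $n$-pointed curves of genus zero. \emph{Trans. Amer. Math. Soc.}, 330:545--574, 1992.

\bibitem{kingman} J.~F.~C.~Kingman. Random secants of a convex body. \emph{J. Appl. Probab.}, 6:660--672, 1969.

\bibitem{klee} V.~Klee. What is the expected volume of a simplex whose vertices are chosen at random from a given convex body? \emph{Amer. Math. Monthly}, 76:286--288, 1969.

\bibitem{mannion} D.~Mannion. The volume of a tetrahedron whose vertices are chosen at random in the interior of a parent tetrahedron. \emph{Adv. in Appl. Probab.}, 26:577--596, 1994.

\bibitem{matsubara} S.-J.~Matsubara-Heo. Localization formulas of cohomology intersection numbers. \emph{J. Math. Soc. Japan}, 75:909--940, 2023. arXiv:2104.12584.

\bibitem{mizera} S.~Mizera. Scattering amplitudes from intersection theory. \emph{Phys. Rev. Lett.}, 120:141602, 2018.

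\bibitem{reed} W.~J.~Reed. Random points in a simplex. \emph{Pacific J. Math.}, 54:183--198, 1974.

\bibitem{schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.

\bibitem{sutherland} B.~Sutherland. Exact results for a quantum many-body problem in one dimension.~II. \emph{Phys. Rev. A}, 5:1372--1376, 1972.

\bibitem{szenes} A.~Szenes. Iterated residues and multiple Bernoulli polynomials. \emph{Internat. Math. Res. Notices}, 1998(18):937--956, 1998.

\bibitem{vitale} R.~A.~Vitale. Expected absolute random determinants and zonoids. \emph{Ann. Appl. Probab.}, 1:293--300, 1991.

\bibitem{wilson} K.~G.~Wilson. Proof of a conjecture by Dyson. \emph{J. Math. Phys.}, 3:1040--1043, 1962.

\end{thebibliography}

\appendix
\section{Table}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c||c|c|c|}
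\hline
$d$ & $\rho_{d+1}$ & $R_d$ & $M_d-R_d$\\
\hline\hline
$1$ & $\frac23$ & $\frac13$ & $0$\\ \hline
$2$ & $\frac38$ & $\frac1{12}$ & $0$\\ \hline
$3$ & $\frac{26}{135}$ & $\frac{13}{720}$ & $-\frac{\pi^2}{15015}$\\ \hline
$4$ & $\frac{485}{5184}$ & $\frac{97}{27000}$ & $-\frac{2173\pi^2}{52026975}$\\ \hline
$5$ & $\frac{2207}{50400}$ & $\frac{2207}{3265920}$ & $-\frac{244129\pi^2}{14522729760}+\frac{73522\pi^4}{541513323351}$\\ \hline
$6$ & $\frac{186263}{9331200}$ & $\frac{26609}{217818720}$ & $-\frac{3396146609\pi^2}{621871356506400}+\frac{1318349152898\pi^4}{12180206401298390455}$\\ \hline
$7$ & $\frac{95609}{10716300}$ & $\frac{95609}{4459069440}$ & negative, by~\eqref{eq:gap}\\ \hline
\end{tabular}
\medskip
\caption{The rational parts for $d\leq7$, computed from~\eqref{eq:rho}. The last column is taken from~\cite{br92,mannion} for $d=3$ and from~\cite{beck} for $d\in\{4,5,6\}$.}
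\label{tab:values}
\end{table}

\end{document}
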